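\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\codim}{codim}
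\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Periodic subvarieties for arbitrary automorphism groups]{Periodic subvarieties of a projective variety under an arbitrary group of automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hu, Tan and Zhang described the periodic subvarieties of a virtually solvable automorphism group of maximal dynamical rank. We extend their theorem to arbitrary groups. Every cohomological Lyapunov multiplier $\mu\ne1$ of a periodic subvariety is a multiplier of the ambient variety, with at least the same multiplicity. The periodic subvarieties on which the multiplier $1$ occurs too often form a proper Zariski closed set. We also obtain the optimal bound for the number of periodic divisors in every positive dynamical rank.
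\end{abstract}

\maketitle

\section{Introduction}

All varieties are defined over $\bC$, and subvarieties are closed and irreducible. Let $X$ be a projective variety of dimension $n$, with an ample divisor $H$ and Picard number $\rho(X)$. The \emph{dynamical degrees} and the (cohomological Lyapunov) \emph{multipliers} of $g\in\Aut(X)$ are
$$d_j(g)\coloneqq\lim_{t\to\infty}\big(((g^t)^*H)^j\cdot H^{n-j}\big)^{1/t},\qquad \mu_j(g)\coloneqq d_j(g)/d_{j-1}(g).$$
We have $\mu_1(g)\ge\dots\ge\mu_n(g)$, and the product of these numbers is $1$. Let $\Sp(g)$ be the multiset they form, $m_\mu(g)$ the multiplicity of $\mu$ in it, and $s(g)$ the number of its distinct elements other than $1$. Then $g$ has \emph{null entropy} if and only if $m_1(g)=n$. It is (cohomologically) \emph{hyperbolic} if $m_1(g)=0$.

Let $G\le\Aut(X)$. A subvariety $Z$ is \emph{$G$-periodic} if its $G$-orbit is finite. The union of the positive-dimensional $G$-periodic proper subvarieties is denoted by $\Per_+(X,G)$. If $G|_{\NS_\bC(X)}$ is virtually solvable, then a suitable finite-index subgroup of $G$, modulo its elements of null entropy, is free abelian of some rank $r(G)\le n-1$, the \emph{dynamical rank} \cite{DS04,Zha09}. Building on \cite{Zha16}, Hu, Tan and Zhang proved the following when this rank is maximal. A \emph{quasi-\'etale torus quotient} is the quotient of an abelian variety by a finite group acting freely in codimension $1$.

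\begin{theorem}[{\cite[Theorem 1.2]{HTZ}}]\label{thm-HTZ}
Assume that $X$ is $\bQ$-factorial klt, $G|_{\NS_\bC(X)}$ is virtually solvable, and $r(G)=n-1\ge1$. Then $\Per_+(X,G)$ is a proper Zariski closed set, and each of its components is uniruled or fixed pointwise by a finite-index subgroup of $G$. Moreover $\rho(X)\ge n$, and there are at most $\rho(X)-n$ periodic prime divisors. If $\rho(X)=n\ge3$, then $X$ is birational to a quasi-\'etale torus quotient, equivariantly for a finite-index subgroup of $G$.
\end{theorem}

Our aim is to remove the assumptions on $G$. In general $\Per_+(X,G)$ can be Zariski dense, so we first have to single out the right subvarieties. For $Z$ a $G$-periodic subvariety and $g\in G$, choose $p\ge1$ with $g^p(Z)=Z$. Let $\Sp(g;Z)$ be the multiset of the numbers $\mu_j(g^p|_Z)^{1/p}$, and let $m_\mu(g;Z)$ denote the multiplicities in it. We call $Z$ \emph{atypical} if
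$$m_1(g;Z)>m_1(g)\quad\text{for some } g\in G,$$
and write $\At(X,G)$ for the union of all atypical $G$-periodic subvarieties. Here is our main result.

\begin{theorem}\label{thm-main}
Let $X$ be a projective variety with arbitrary singularities, and $G$ an arbitrary subgroup of $\Aut(X)$.
\begin{enumerate}[{\em (1)}]
\item For every $G$-periodic subvariety $Z$, every $g\in G$ and every $\mu\ne1$,
$$m_\mu(g;Z)\le m_\mu(g).$$
\item $\At(X,G)$ is a proper Zariski closed subset of $X$, and its irreducible components are atypical. In particular, $\Sp(g;Z)\subseteq\Sp(g)$ as multisets for all $g\in G$ and all $G$-periodic $Z\not\subseteq\At(X,G)$.
\item Suppose that $g\in G$ is hyperbolic. Then every $G$-periodic subvariety on which an iterate of $g$ has null entropy is either ruled, or fixed pointwise by a finite-index subgroup of $G$.
\item Suppose that $X$ is normal and $\bQ$-factorial, and that the number $N$ of $G$-periodic prime divisors is finite; finiteness is automatic if $G$ contains a hyperbolic element. Then
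$$N\le\rho(X)-s(g)+m_1(g)\quad\text{for every } g\in G.$$
\end{enumerate}
\end{theorem}

\begin{remark}
The closest earlier work for a single map is by Xie \cite{Xie24,Xie25}. He shows that the image of $g^*-\mu$ contains a big class exactly when $\mu\notin\Sp(g)$, and an ample class exactly when $\mu\notin\Sp(g;Z)$ for every $g$-periodic $Z$. The first statement gives the inclusion $\Sp(g;Z)\subseteq\Sp(g)$, \emph{without multiplicities}, for $Z$ not contained in a suitable base locus. Theorem \ref{thm-main} counts multiplicities, applies inside the base locus, and is uniform over $G$. It also shows that Xie's two conditions on $\mu$ are equivalent when $\mu\ne1$. Earlier bounds for $N$, for cyclic $G$, are due to Cantat \cite{Can10}, in terms of $h^{1,1}(X)+n$, and to Zhang \cite{Zha10}, who obtained $N\le\rho(X)$ for strongly primitive automorphisms of positive entropy.
\end{remark}

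For virtually solvable actions we deduce a version of Theorem \ref{thm-HTZ} in every rank. Let $r(G;Z)$ denote the dynamical rank of the action on $Z$ of its stabilizer (see Lemma \ref{lem-char}).

\begin{theorem}\label{thm-rank}
Let $X$ be a projective variety of dimension $n$, and let $G\le\Aut(X)$ be such that $G|_{\NS_\bC(X)}$ is virtually solvable of dynamical rank $r\ge1$. In {\em (2)--(4)} assume that $X$ is normal and $\bQ$-factorial.
\begin{enumerate}[{\em (1)}]
\item A $G$-periodic proper subvariety $Z$ with $r-r(G;Z)\ge\codim Z$ is atypical. If $r=n-1$, then $\Per_+(X,G)=\At(X,G)$, and every $G$-periodic proper subvariety, maximal or not, is ruled or fixed pointwise by a finite-index subgroup of $G$.
\item $\rho(X)\ge r+1$. If $X$ is klt and $\rho(X)=r+1\ge3$, then $X$ itself is a quasi-\'etale torus quotient.
\item If the number of $G$-periodic prime divisors is finite, then it is at most
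$$\rho(X)+n-2r-2.$$
This bound is attained for all $n$ and $r$ with $1\le r\le n-1$.
\item If $G\simeq\bZ^{\oplus n-1}$ and $r=n-1$, then every non-trivial $g\in G$ has at most $\rho(X)-n$ periodic prime divisors, and all of them are $G$-periodic.
\end{enumerate}
\end{theorem}

The case $r=n-1$ contains Theorem \ref{thm-HTZ}. Assertion (4) was proved for $n\le3$ in \cite[Proposition 1.8]{HTZ}, and the higher-dimensional case was asked there. Finally, the description of non-uniruled periodic divisors in \cite[Theorem 1.3]{HTZ} partly extends from maximal rank to a single hyperbolic automorphism.

\begin{theorem}\label{thm-div}
Let $g$ be a hyperbolic automorphism of a normal projective variety $X$, and $D$ a non-uniruled $g$-periodic prime divisor. Then $X$ and all other $g$-periodic prime divisors are uniruled. Moreover, $(X,D)$ is birational to a canonical pair $(Y,D_Y)$ with $K_Y+D_Y\sim_\bQ0$, where $D_Y$ has canonical singularities and $K_{D_Y}\sim_\bQ0$.
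\end{theorem}

\begin{example}
Let $f$ be a group automorphism of an abelian surface $S$ with $d_1(f)=\lambda>1$. Let $X$ be the blowup of $S\times S$ along the diagonal, and $g$ the lift of $f\times f$. Then $\Sp(g)=\{\lambda,\lambda,\lambda^{-1},\lambda^{-1}\}$. The exceptional divisor has multipliers $\lambda,1,\lambda^{-1}$, so $\mu=1$ must be excluded in Theorem \ref{thm-main} (1). The proper transforms of the surfaces $\{x\}\times S$, with $x$ torsion, are periodic with multipliers $\lambda,\lambda^{-1}$. They are Zariski dense, and they show that null entropy is needed in Theorem \ref{thm-main} (3). Hyperbolicity is needed there too: take the product of $f$ with a translation of infinite order on an elliptic curve.
\end{example}

We do not address the classification problem \cite[Question 1.6]{HTZ}. Our proofs use hyperplane sections, and we leave the following open.

\begin{question}
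Do assertions (1) and (2) of Theorem \ref{thm-main} hold for compact K\"ahler manifolds?
\end{question}

The idea of the proof is as follows. If $m_\mu(g;Z)=k$, we cut $Z$ down to a limit $k$-cycle $\Theta$ on which $g$ has only the multiplier $\mu$. If $\Theta$ satisfies an inequality of Siu type on $X$, then $m_\mu(g)\ge k$. That inequality holds for cycles which move. For a cycle inside an invariant subvariety it holds up to an error term coming from the conormal sheaf, and iterating $g$ or $g^{-1}$ removes the error when $\mu\ne1$.

\section{Preliminary results}\label{sec-pre}

\begin{notation}
Put $V\coloneqq\NS_\bR(X)$, and fix an ample Cartier divisor $H$. A \emph{form of degree $d$} is a symmetric $d$-linear form $\zeta$ on $V$. We write $v_1\cdots v_j\,\zeta$ for the form of degree $d-j$ obtained by inserting $v_1,\dots,v_j$. A $d$-dimensional subvariety $Z$ defines a form $[Z]$ of degree $d$ by intersection.

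Given $g\in\Aut(X)$, put $v_t\coloneqq(g^t)^*v$ when $v$ is one of the divisors $H$ or $M$ below and $t\in\bZ$. We decompose $V=\bigoplus_{\nu>0}V_\nu$ into $g^*$-invariant subspaces so that all eigenvalues on $V_\nu$ have modulus $\nu$. A form is \emph{$\mu$-pure} if it vanishes whenever one of its arguments lies in some $V_\nu$ with $\nu\ne\mu$.
\end{notation}

A form $\zeta$ is \emph{positive} if it is non-negative on tuples of ample classes. If $A_i\pm v_i$ are ample for all $i$, then multilinearity gives
\begin{equation}\label{eq-bound}
|v_1\cdots v_d\,\zeta|\le A_1\cdots A_d\,\zeta .
\end{equation}
Hence a nonzero positive form is strictly positive on ample classes, and the positive forms with $H^d\zeta=1$ form a compact set.

A \emph{Hodge form} is a nonzero positive form $\zeta$ such that, if $d\ge2$, the quadratic form $N_1\cdots N_{d-2}\,\zeta$ has at most one positive eigenvalue for all ample $N_i$. Each $[Z]$ is a Hodge form by the Hodge index theorem. Products of Hodge forms with ample classes, and nonzero limits of Hodge forms, are again Hodge forms. If $S$ is a Hodge form of degree $2$ and $A,B,C$ are ample, then
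\begin{equation}\label{eq-hodge}
(A^2S)(B^2S)\le(ABS)^2,\qquad (A^2S)(BCS)\le2(ABS)(ACS).
\end{equation}
Both inequalities follow by projecting $B$ and $C$ to $A^\perp$, where $S$ is negative semi-definite, and using the Cauchy--Schwarz inequality there.

A Hodge form $\zeta$ of degree $d$ is an \emph{eigenform} of $g$, with \emph{factor} $\delta>0$, if $g^*v_1\cdots g^*v_d\,\zeta=\delta\cdot v_1\cdots v_d\,\zeta$ for all $v_i$. The kernel $K_j(\zeta)\subseteq\Sym^jV$ of $w\mapsto w\,\zeta$ is then $g^*$-invariant. Let $d_j(\zeta)$ be the spectral radius of $g^*$ on $\Sym^jV/K_j(\zeta)$. By \eqref{eq-bound}, the norm of $(g^*)^t$ on this quotient is comparable to $H_t^jH^{d-j}\zeta$, so
$$d_j(\zeta)=\lim_{t\to\infty}(H_t^jH^{d-j}\zeta)^{1/t},\qquad d_0(\zeta)=1,\qquad d_d(\zeta)=\delta.$$
By \eqref{eq-hodge}, the ratios $\mu_j(\zeta)\coloneqq d_j(\zeta)/d_{j-1}(\zeta)$ are non-increasing. We define $\Sp(\zeta)$ and $m_\mu(\zeta)$ as before. For $g(Z)=Z$ we have $\Sp([Z])=\Sp(g|_Z)$.

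For $\zeta=[X]$, assertion (2) below is a special case of Xie's computation of mixed degrees \cite[Corollary 3.4]{Xie24}.

\begin{lemma}\label{lem-mixed}
Let $\zeta$ be an eigenform of degree $d$ with factor $\delta$, and write $d_j=d_j(\zeta)$.
\begin{enumerate}[{\em (1)}]
\item If $v_i\in V_{\nu_i}$ and $v_1\cdots v_d\,\zeta\ne0$, then the product of any $j$ of the $\nu_i$ is at most $d_j$, and the product of all of them is $\delta$.
\item For $a+b\le d$, put $F_t(a,b)\coloneqq H_t^aH_{-t}^bH^{d-a-b}\zeta$. Then $F_t(a,b)^{1/t}\to d_ad_{d-b}/\delta$ as $t\to+\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The image of $v_1\cdots v_j$ in $\Sym^jV/K_j(\zeta)$ is nonzero. So $g^*$ has an eigenvalue of modulus $\nu_1\cdots\nu_j$ on this quotient. For $j=d$ the only eigenvalue is $\delta$.

(2) By \eqref{eq-hodge}, for $i+b+2\le d$ we have
$$\frac{F_t(i+1,b+1)}{F_t(i,b+1)}\le2\,\frac{F_t(i+1,b)}{F_t(i,b)}.$$
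Fix $a$ and put $R_t(b)\coloneqq F_t(a,b)/F_t(0,b)$. Multiplying over $0\le i<a$ gives $R_t(b+1)\le2^aR_t(b)$ for $b<d-a$. Since $\zeta$ is an eigenform,
$$F_t(0,b)=\delta^{-t}F_t(d-b,0),\qquad F_t(a,d-a)=\delta^{-t}F_{2t}(a,0).$$
Hence $F_t(0,b)^{1/t}\to d_{d-b}/\delta$, and both $R_t(0)^{1/t}$ and $R_t(d-a)^{1/t}$ tend to $d_a$. Therefore $R_t(b)^{1/t}\to d_a$ for every $0\le b\le d-a$.
\end{proof}

The next lemma extracts the part of an eigenform that belongs to one multiplier.

\begin{lemma}\label{lem-pure}
Let $\zeta$ be an eigenform of degree $d$ with $m_\mu(\zeta)=k\ge1$. Then there is a $\mu$-pure form $\Theta$ of degree $k$ with $H^k\Theta=1$, which is a limit of positive multiples of forms $N_1\cdots N_{d-k}\,\zeta$ with $N_i$ ample. In particular $V_\mu\ne0$.
\end{lemma}

\begin{proof}
Let $a$ and $b$ be the numbers of multipliers of $\zeta$ larger and smaller than $\mu$, so that $a+k+b=d$. Let $\Theta$ be a limit point, as $t\to+\infty$, of the positive forms
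$$\Theta_t\coloneqq H_t^aH_{-t}^b\,\zeta\,/\,F_t(a,b).$$
Suppose that $v_1\cdots v_k\,\Theta\ne0$ with $v_i\in V_{\nu_i}$. Expand $H_t^aH_{-t}^bv_1\cdots v_k\,\zeta$ by decomposing each copy of $H$ along the $V_\nu$. Each term is $O(t^c(\alpha/\beta)^t)$ for some $c$. Here $\alpha$ is the product of the $a$ moduli chosen in the factors $H_t$, and $\beta$ is the product of the $b$ moduli chosen in the factors $H_{-t}$. For a term that is not identically zero, Lemma \ref{lem-mixed} (1) gives
$$\alpha\le d_a,\qquad \delta/\beta=\alpha\nu_1\cdots\nu_k\le d_{a+k},\qquad \alpha\nu_i\le d_{a+1}.$$
Now $F_t(a,b)^{1/t}\to d_ad_{a+k}/\delta$, and $v_1\cdots v_k\,\Theta_t$ does not tend to $0$. So the first two inequalities are equalities for some such term. Then $\nu_1\cdots\nu_k=\mu^k$ and $\nu_i\le\mu$ for all $i$. Hence every $\nu_i$ equals $\mu$.
\end{proof}

Let $\xi$ be a Hodge form of degree $e$, and $\Theta$ a positive form of degree $k\le e$. We say that $\Theta$ is \emph{dominated} by $\xi$ if there is a constant $C$ such that
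\begin{equation}\label{eq-dom}
(B^k\Theta)(A^e\xi)\le C\,(A^k\Theta)(B^kA^{e-k}\xi)\quad\text{for all ample } A,B\in V.
\end{equation}

\begin{lemma}\label{lem-compare}
Let $\xi$ be an eigenform. If a nonzero positive $\mu$-pure form $\Theta$ of degree $k\ge1$ is dominated by $\xi$, then $m_\mu(\xi)\ge k$.
\end{lemma}

\begin{proof}
For $t>0$ consider the ample class $A_t\coloneqq\mu^{-t}H_t+H+\mu^tH_{-t}$. Its component in $V_\mu$ grows at most polynomially in $t$, and hence so does $A_t^k\Theta$. By \eqref{eq-dom} with $B=H$, the ratio
$$Q_t\coloneqq(A_t^e\,\xi)\,/\,(H^kA_t^{e-k}\xi)$$
grows at most polynomially. Write $\mu_i=\mu_i(\xi)$, and for $a+b\le e$ put
$$\varphi(a,b)\coloneqq\prod_{i\le a}\frac{\mu_i}{\mu}\cdot\prod_{i>e-b}\frac{\mu}{\mu_i}.$$
Expanding the powers of $A_t$ and using Lemma \ref{lem-mixed} (2), we get
$$\lim_{t\to\infty}Q_t^{1/t}=\max_{a+b\le e}\varphi(a,b)\Big/\max_{a+b\le e-k}\varphi(a,b).$$
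So the two maxima are equal. The first one is $\prod_i\max\{\mu_i/\mu,\,\mu/\mu_i\}$. It is attained only if every index $i$ with $\mu_i\ne\mu$ occurs in $\varphi(a,b)$, and this requires $a+b\ge e-m_\mu(\xi)$. Thus $e-k\ge e-m_\mu(\xi)$.
\end{proof}

The inequality in the next proof is a reverse Khovanskii--Teissier inequality. Its derivation from the Hodge index theorem follows Hu--Xiao \cite{HX24}.

\begin{lemma}\label{lem-cut}
Let $\xi$ and $\zeta$ be eigenforms, and suppose that $\zeta$ is a limit of forms $N\xi$ with $N$ ample. Then $\Sp(\zeta)\subseteq\Sp(\xi)$ as multisets.
\end{lemma}

\begin{proof}
Let $R$ be a Hodge form of degree $k+1$, and let $A,B,N$ be ample. For $S=B^jA^{k-1-j}R$, \eqref{eq-hodge} gives $(BNS)/(ANS)\le2(BAS)/(A^2S)$. The product over $0\le j<k$ is
$$\frac{B^kNR}{A^kNR}\le2^k\,\frac{B^kAR}{A^{k+1}R}.$$
Replacing the $N_i$ by $A$ one at a time, we see that $N_1\cdots N_{e-k}\,\xi$ satisfies \eqref{eq-dom} with $C=2^{k(e-k)}$. This passes to positive multiples and to limits, hence to the pure forms attached to $\zeta$ by Lemma \ref{lem-pure}. Now apply Lemma \ref{lem-compare}.
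\end{proof}

For $G\le\Aut(X)$, let $G^\circ$ be the subgroup of those elements whose action on $V$ lies in the identity component of the Zariski closure of $G|_V$ in $\GL(V_\bC)$. It has finite index. If $Z$ is $G$-periodic, then the form $[Z]$ is fixed by a finite-index subgroup of $G$, and therefore by $G^\circ$. For $g\in G^\circ$, the spectrum of this eigenform is $\Sp(g;Z)$. The \emph{type} of $Z$ is the function $g\mapsto\Sp(g;Z)$ on $G^\circ$.

\begin{lemma}\label{lem-types}
The $G$-periodic subvarieties of $X$ have only finitely many types.
\end{lemma}

\begin{proof}
The spectral radius of $g\in G^\circ$ on $\Sym^jV/K_j([Z])$ depends only on the Jordan--H\"older factors of this representation of $G^\circ$. They are among the finitely many factors of $\Sym^jV$.
\end{proof}

Finally we recall the \emph{product formula} of Dinh--Nguy\^en \cite{DN11}. Let $\pi\colon X\dashrightarrow Y$ be a dominant rational map that semi-conjugates birational self-maps $g$ and $g_Y$. Then $d_j(g)=\max_i d_i(g_Y)\,d_{j-i}(g|_\pi)$, where the $d_i(g|_\pi)$ are the relative dynamical degrees. All these sequences are log-concave. So the formula says that $\Sp(g)$ is the union, as a multiset, of $\Sp(g_Y)$ and the ratios $d_i(g|_\pi)/d_{i-1}(g|_\pi)$. The elements of $\Sp(g_Y)$ have product $1$.

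\section{Some general results from intersection theory}

For ample classes $A,B$ and $0\le j<n$, put
$$c_j(A,B)\coloneqq(n-j)\,\frac{B^{j+1}A^{n-j-1}[X]}{B^jA^{n-j}[X]}.$$

\begin{lemma}\label{lem-tele}
Let $\Theta$ be a positive form of degree $k\le n$. Suppose that
\begin{equation}\label{eq-siu}
(cA-B)\,B^jA^{k-1-j}\,\Theta\ge0
\end{equation}
for all rational ample classes $A,B$, all $0\le j<k$, and all rational $c>c_j(A,B)$. Then $\Theta$ is dominated by $[X]$.
\end{lemma}

\begin{proof}
We have $B^{j+1}A^{k-1-j}\Theta\le c_j(A,B)\,B^jA^{k-j}\Theta$ for each $j$. Combining these gives \eqref{eq-dom} with $C=n!$ for rational classes, and hence for real ones by continuity.
\end{proof}

Let $Z\subseteq X$ be a subvariety, and $\mathfrak m$ the maximal ideal of the local ring of $X$ at the generic point of $Z$. Let $\cJ_p\subseteq\cO_X$ be the kernel of $\cO_X\to\cO_{X,Z}/\mathfrak m^p$, that is, the $p$-th symbolic power of the ideal of $Z$. Put
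$$\cF_p(Z)\coloneqq\cJ_p/\cJ_{p+1}.$$
This is a coherent $\cO_Z$-module. It embeds in the constant sheaf $\mathfrak m^p/\mathfrak m^{p+1}$, so it is torsion-free. If $M$ is a large multiple of $H$, then $\cF_p(Z)^\vee(M)$ is globally generated, so $\cF_p(Z)$ embeds in a direct sum of copies of $\cO_Z(M)$. The stabilizer of $Z$ in $\Aut(X)$ acts naturally on $\cF_p(Z)$.

We use Siu's criterion \cite[Theorem 2.2.15]{Laz04}: if $P,Q$ are nef $\bQ$-divisors on a projective variety of dimension $e$ and $P^e>eP^{e-1}Q$, then $P-Q$ is big. Applying it on complete intersections is an idea taken from Dang \cite{Dang20}. We also need to control what happens inside the base locus, which is the purpose of assertion (2) below.

\begin{lemma}\label{lem-section}
Let $A,B$ be ample $\bQ$-Cartier divisors, $0\le j<n$, and $c>c_j(A,B)$ rational. There are a proper closed subset $W\subset X$ and an integer $m\ge1$ such that the following hold for every subvariety $Z$ of dimension $d>j$.
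\begin{enumerate}[{\em (1)}]
\item If $Z\not\subseteq W$, then $(cA-B)B^jN_1\cdots N_{d-j-1}[Z]\ge0$ for all ample $N_i$.
\item There is an integer $p\ge0$ with the following property. If $M$ is a Cartier divisor on $X$ and $\cF_p(Z)$ embeds in a direct sum of copies of $\cO_Z(M)$, then
$$\big(m(cA-B)+M\big)B^jN_1\cdots N_{d-j-1}[Z]\ge0\quad\text{for all ample } N_i.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Take $l$ with $lB$ very ample, and put $T\coloneqq|lB|^j$. Let $\cY\subseteq X\times T$ be the universal intersection of $j$ members of $|lB|$. The projection $\cY\to X$ is a locally trivial bundle whose fibre is a product of projective spaces. Let $Y$ be the generic fibre of $\cY\to T$, and $\pi\colon Y\to X$ the natural morphism, which is flat. (For $j=0$ we have $Y=X$.) By Bertini's theorem, $Y$ is a geometrically integral projective variety of dimension $n-j$ over $\bC(T)$. In the same way, the scheme $Z_Y\coloneqq\pi^{-1}(Z)$ is integral of dimension $d-j$, and intersection numbers on it are given by $(lB)^j[Z]$.

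By Siu's criterion, $\pi^*(cA-B)$ is big. Choose $m$ such that $L\coloneqq m(cA-B)$ is Cartier and $\pi^*L$ has a nonzero section $\sigma$.

(1) Let $\Delta\subsetneq\cY$ be the closure of the zero locus of $\sigma$. The image of $\cY\setminus\Delta$ in $X$ is open and nonempty; let $W$ be its complement. If $Z\not\subseteq W$, then the irreducible variety $\cY\times_XZ$ is not contained in $\Delta$. Its generic point is the generic point of $Z_Y$. So $\sigma|_{Z_Y}\ne0$, and the inequality follows.

(2) By Krull's intersection theorem at the generic point of $Z_Y$, there is a largest $p$ such that $\sigma$ is a section of $\cJ_p\cO_Y\otimes\pi^*\cO_X(L)$. By flatness, $\cJ_p\cO_Y/\cJ_{p+1}\cO_Y=\pi^*\cF_p(Z)$. Thus $\sigma$ induces a nonzero section of $\pi^*(\cF_p(Z)\otimes\cO_X(L))$. By flatness again, this sheaf embeds in a direct sum of copies of $\pi^*\cO_Z(L+M)$. So $L+M$ has a nonzero section on $Z_Y$, and the inequality follows.
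\end{proof}

For a proper closed subset $W\subset X$, let $\cC_k(W)$ be the closure of the set of positive multiples of the forms $N_1\cdots N_{d-k}[Z]$, where $Z\not\subseteq W$ is a subvariety of dimension $d\ge k$ and the $N_i$ are ample. A form of degree $k$ is \emph{mobile} if it lies in $\cC_k(W)$ for every $W$. Mobility is preserved by multiplication with ample classes, by positive scaling and by limits.

\begin{prop}\label{prop-generic}
Let $g\in\Aut(X)$, $\mu>0$ and $k\ge1$.
\begin{enumerate}[{\em (1)}]
\item If the $g$-periodic subvarieties $Z$ with $m_\mu(g;Z)=k$ have Zariski dense union in $X$, then $m_\mu(g)\ge k$.
\item If $\zeta$ is a mobile eigenform, then $\Sp(\zeta)\subseteq\Sp(g)$ as multisets.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{lem-section} (1), a mobile form satisfies all the inequalities \eqref{eq-siu}. So it is dominated by $[X]$. Assertion (2) now follows from Lemmas \ref{lem-pure} and \ref{lem-compare}.

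For (1), let $P(W)$ be the compact set of $\mu$-pure forms $\Theta\in\cC_k(W)$ with $H^k\Theta=1$. Choose $Z\not\subseteq W$ as in the statement, say of period $p$. Being $\mu^p$-pure for $g^p$ is the same as being $\mu$-pure for $g$. So Lemma \ref{lem-pure}, applied to $g^p$ and $[Z]$, shows that $P(W)\ne\emptyset$. Since $P(W\cup W')\subseteq P(W)\cap P(W')$, compactness gives a form lying in every $P(W)$. It is mobile, and Lemma \ref{lem-compare} applies.
\end{proof}

The following is a case of Xie's results in \cite{Xie25}. We include the short proof.

\begin{lemma}\label{lem-big}
If $g$ is hyperbolic, then $V'\coloneqq\bigoplus_{\nu\ne1}V_\nu$ contains a big class.
\end{lemma}

\begin{proof}
Otherwise some nonzero linear form $\Theta$ vanishes on $V'$ and is non-negative on the big cone, which is open and convex. This form is positive and $1$-pure, and it satisfies \eqref{eq-siu} by Siu's criterion. Lemmas \ref{lem-tele} and \ref{lem-compare} give $m_1(g)\ge1$.
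\end{proof}

\section{Proof of Theorem \ref{thm-main}}

\begin{proof}[Proof of Assertion (1)]
After replacing $g$ and $\mu$ by powers, we may assume that $g(Z)=Z$. Let $k\coloneqq m_\mu(g|_Z)\ge1$, and let $\Theta$ be the $\mu$-pure form attached to $[Z]$ by Lemma \ref{lem-pure}. By Lemmas \ref{lem-compare} and \ref{lem-tele}, it suffices to prove \eqref{eq-siu} for $\Theta$.

Fix $A,B,j,c$ as there, and take $m$ and $p$ from Lemma \ref{lem-section} (2). Choose $M$ such that $\cF_p(Z)$ embeds in a direct sum of copies of $\cO_Z(M)$. Since $(g^t)^*\cF_p(Z)\simeq\cF_p(Z)$, the divisor $M_t$ has the same property for every $t\in\bZ$. Apply Lemma \ref{lem-section} (2) to $M_t$ and pass to the limit defining $\Theta$. This gives
$$m\,(cA-B)B^jA^{k-1-j}\Theta+M_t\,B^jA^{k-1-j}\Theta\ge0\qquad\text{for all } t\in\bZ.$$
As $\Theta$ is $\mu$-pure, the second term depends only on the component of $M_t$ in $V_\mu$. This component tends to $0$ as $t\to-\infty$ if $\mu>1$, and as $t\to+\infty$ if $\mu<1$. So \eqref{eq-siu} holds.
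\end{proof}

\begin{proof}[Proof of Assertion (2)]
The $G$-translates of an atypical subvariety are atypical. So the Zariski closure of $\At(X,G)$ is $G$-invariant, and each of its irreducible components $E$ is $G$-periodic. The atypical subvarieties contained in $E$ have dense union in $E$. By Lemma \ref{lem-types}, this remains true for those of a single type. Hence there are $g\in G^\circ$ and $k>m_1(g)$ such that the $G$-periodic $Z\subseteq E$ with $m_1(g;Z)=k$ have dense union in $E$. Replace $g$ by a power that stabilizes $E$. Proposition \ref{prop-generic} (1), applied to $g|_E$, gives $m_1(g;E)\ge k>m_1(g)$. Thus $E$ is atypical, and $\At(X,G)$ is closed. It is a proper subset because $X$ is not atypical. The last statement follows from assertion (1).
\end{proof}

\begin{proof}[Proof of Assertion (3)]
We may assume that $\dim Z>0$, $g(Z)=Z$, and $g|_Z$ has null entropy. Then all eigenvalues of $g^*$ on $\NS_\bR(Z)$ have modulus $1$. So the kernel of the restriction map $V\to\NS_\bR(Z)$ contains $V'$. This kernel is defined over $\bQ$, and it contains a big class by Lemma \ref{lem-big}. Hence there is a Cartier divisor $L$ such that $L|_Z\equiv0$ and $L-H$ has a nonzero section. As in the proof of Lemma \ref{lem-section} (2) with $j=0$, this section gives a nonzero homomorphism
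$$\cO_Z(H-L)\longrightarrow\cF_p(Z)$$
for some $p$. Its source is an ample line bundle on $Z$.

Let $\Gamma$ be the stabilizer of $Z$ in $G$. Let $\cF\subseteq\cF_p(Z)$ be the subsheaf generated by the $\Gamma$-translates of the image, and let $e\ge1$ be its rank. There are $e$ translates that generate $\cF$ at the generic point. Take a $\Gamma$-equivariant resolution $\tau\colon\widetilde Z\to Z$. The line bundle $\mathcal E\coloneqq(\bigwedge^e\tau^*\cF)^{\vee\vee}$ is $\Gamma$-invariant. It receives a nonzero homomorphism from the pullback of a tensor product of $e$ ample line bundles, so it is big.

A power of $\mathcal E$ therefore maps $\widetilde Z$ birationally onto a non-degenerate subvariety $Z'$ of a projective space, and $\Gamma$ acts on $Z'$ by projective linear transformations. If this action has finite image, then a finite-index subgroup of $G$ fixes $Z$ pointwise. Otherwise the linear algebraic group stabilizing $Z'$ contains $\bG_a$ or $\bG_m$, acting non-trivially on $Z'$. A variety with such an action is ruled \cite{Mat63}.
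\end{proof}

\begin{proof}[Proof of Assertion (4)]
If a $G$-periodic prime divisor $D$ is not atypical, then $\Sp(g;D)$ consists of $n-1$ elements of $\Sp(g)$ with product $1$, so $1\in\Sp(g)$ for all $g\in G$. Hence, if $G$ contains a hyperbolic element, every $G$-periodic prime divisor is a component of $\At(X,G)$, and $N$ is finite.

Now assume only that $N$ is finite. Since $X$ is $\bQ$-factorial, passing to an equivariant resolution increases $N$ and $\rho(X)$ by the same amount, namely the number of exceptional divisors. So we may assume that $X$ is smooth. After passing to a finite-index subgroup and a power of $g$, we may also assume that $G$ stabilizes each periodic prime divisor $D_1,\dots,D_N$.

Let $\Lambda$ be the group of algebraically trivial divisors supported on $\bigcup D_i$, and let $k$ be its rank. The classes of the $D_i$ span a subspace of $V_1$ of dimension $N-k$. By Lemma \ref{lem-pure}, $V_\mu\ne0$ for each $\mu\in\Sp(g)$. Hence $N-k\le\rho(X)-s(g)$, and it remains to prove that $k\le m_1(g)$.

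Let $X\setminus\bigcup D_i\to\cA$ be the universal morphism to a semi-abelian variety. By \cite{Ser59}, $\cA$ is an extension of $\Alb(X)$ by the torus $\bG_m^k$ with character group $\Lambda$. The group $G$ acts on $\cA$ by affine automorphisms whose linear parts are the identity on this torus. Let $U\subseteq\cA$ be the closure of the image, and $B$ the identity component of its stabilizer under translation. Then $U/B$ is of logarithmic general type \cite{Abr94}, so its automorphism group is finite \cite[Chapter 11]{Iit82}. If $\dim U/B>0$, a finite-index subgroup of $G$ would fix a non-constant rational function on $X$, and $N$ would be infinite. So $U$ is a translate of $B$. Since $U$ generates $\cA$, we get $U=\cA$.

Thus $X$ dominates $\cA$ equivariantly. Compactify $\cA$ as a $(\bP^1)^k$-bundle over $\Alb(X)$. The action of $g$ extends to this bundle and preserves the boundary divisor, which is relatively ample. So its relative dynamical degrees over $\Alb(X)$ are all $1$. Two applications of the product formula give $m_1(g)\ge k$.
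\end{proof}

\section{Proofs of Theorems \ref{thm-rank} and \ref{thm-div}}

We first express the multipliers of a virtually solvable action by characters, using the quasi-nef sequences of \cite{DS04,Zha09}.

\begin{lemma}\label{lem-char}
Suppose that $G|_V$ is virtually solvable, and let $Z$ be a $G$-periodic subvariety of dimension $d$. There are homomorphisms $\psi_1,\dots,\psi_d\colon G^\circ\to\bR$ with sum $0$ such that
$$\Sp(g;Z)=\{e^{\psi_1(g)},\dots,e^{\psi_d(g)}\}\quad\text{for all } g\in G^\circ.$$
The quotient of $G^\circ$ by the elements of null entropy on $Z$ is free abelian, and its rank $r(G;Z)$ is the dimension of the real span of the $\psi_j$.
\end{lemma}

\begin{proof}
By \cite[Theorem 1.1]{KOZ09}, a solvable linear group with connected Zariski closure which preserves a nonzero strictly convex closed cone has a common eigenvector in that cone. Start with $\zeta_d=[Z]$. Inductively, let $\zeta_{j-1}$ be a common eigenform of $G^\circ$ in the closure of $\{N\zeta_j: N\text{ ample}\}$. Let $\delta_j(g)$ be the factor of $\zeta_j$, and put $\psi_j\coloneqq\log(\delta_j/\delta_{j-1})$. By Lemma \ref{lem-cut}, $\Sp(\zeta_j)$ is obtained from $\Sp(\zeta_{j-1})$ by adding one element. Comparing products shows that this element is $e^{\psi_j(g)}$.

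The kernel of $\psi=(\psi_j)$ consists of the elements of null entropy on $Z$, so it remains to see that $\psi(G^\circ)$ is discrete. We may pass to the stabilizer of $Z$. If $\psi(g)$ is bounded, then $g^*$ acts on the lattice in $\NS_\bR(Z)$ with bounded spectral radius, which leaves finitely many characteristic polynomials. By Lemma \ref{lem-pure} on $Z$, each $e^{\psi_j(g)}$ is the modulus of a root of one of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-rank}]
Let $\chi_1,\dots,\chi_n$ be the characters attached to $X$ by Lemma \ref{lem-char}. They span a space of dimension $r\ge1$ and have sum $0$. So there are at least $r+1$ distinct nonzero characters among them. Finitely many nonzero real characters of a group are simultaneously nonzero at some element. We can therefore choose $h\in G^\circ$ such that, for integers $|a_i|\le n$,
\begin{equation}\label{eq-generic}
\textstyle\sum a_i\chi_i(h)=0\quad\Longrightarrow\quad\sum a_i\chi_i=0.
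\end{equation}
Then $s(h)\ge r+1$ and $m_1(h)\le n-r-1$.

(1) Let $Z$ be $G$-periodic of codimension $c\ge1$ and not atypical, with characters $\psi_j$. Evaluate $\Sp(g;Z)\subseteq\Sp(g)$ at an element $g$ that separates the distinct characters among the $\chi_i$ and $\psi_j$. This shows that the $\psi_j$ form a sub-multiset of the $\chi_i$. The remaining $c$ characters have sum $0$, so $r\le r(G;Z)+c-1$.

Suppose that $r=n-1$. Then $\sum\chi_i=0$ is the only linear relation up to scaling, so
\begin{equation}\label{eq-nonres}
\text{no nonempty proper sub-multiset of $\Sp(h)$ has product $1$.}
\end{equation}
In particular $h$ is hyperbolic. For a $G$-periodic proper subvariety $Z$, the elements of $\Sp(h;Z)$ other than $1$ have product $1$. By Theorem \ref{thm-main} (1) and \eqref{eq-nonres}, there are no such elements. So $Z$ is atypical if $\dim Z>0$, and Theorem \ref{thm-main} (3) applies to it.

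(2) Lemma \ref{lem-pure} gives $\rho(X)\ge s(h)\ge r+1$. Suppose that $\rho(X)=r+1\ge3$. Then $V$ is a sum of $r+1$ eigenlines of $h^*$, and $V_1=0$. Hence $K_X\equiv0$. Moreover, the $\chi_i$ take exactly $r+1$ distinct values $\eta_0,\dots,\eta_r$, and the $e^{\eta_i(h)}$ are the moduli of the eigenvalues of $h^*$. As $\det h^*=\pm1$, \eqref{eq-generic} gives $\sum\eta_i=0$. Since the $\eta_i$ span a space of dimension $r$, all linear relations among them are multiples of this one. By \eqref{eq-generic} again, a nonzero $h^*$-invariant form of degree at most $n$ must have degree divisible by $r+1$.

Applied to $[X]$, this shows that $r+1$ divides $n$, so it does not divide $n-2$. The orbifold second Chern class of $X$ is an invariant form of degree $n-2$, so it vanishes (compare the Chern class argument in \cite{Zha13}). By Lu--Taji \cite{LT18}, a klt projective variety with $K_X\equiv0$ whose orbifold second Chern class has degree zero against $H^{n-2}$ is a quasi-\'etale torus quotient.

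(3) The bound is Theorem \ref{thm-main} (4) applied to $h$. For sharpness, let $K$ be a totally real field of degree $r+1$. Let $Y$ be a very general abelian variety of dimension $r+1$ with real multiplication by $\cO_K$. Then $\NS_\bQ(Y)\simeq K$, and a unit $u$ acts on it as multiplication by $u^2$. A subgroup $G\simeq\bZ^{\oplus r}$ of $\cO_K^\times$ acts on $Y$ with dynamical rank $r$ and has no nonzero periodic divisor class. For $n=r+1$ we take $X=Y$, and the bound is $0$.

For $k\coloneqq n-r-1\ge1$ we take $X=Y\times\bP^k$, with $G$ acting on $\bP^k$ through a Zariski dense subgroup of the diagonal torus. A periodic prime divisor is numerically trivial on the fibres $Y\times\{y\}$, so it is pulled back from a torus-invariant divisor on $\bP^k$. There are exactly $k+1=\rho(X)+n-2r-2$ such divisors.

(4) Suppose that $g$ has infinitely many periodic prime divisors. By Cantat's theorem \cite{Can10} (see also \cite{BMT}), $g$ then fixes a non-constant rational function. Since $g$ has infinite order, the field $\bC(X)^g$ has transcendence degree between $1$ and $n-1$. It is stable under $h$, because $G$ is abelian. The product formula now contradicts \eqref{eq-nonres}. So the $g$-periodic prime divisors form a finite set. This set is permuted by $G$, and assertion (3) gives the bound.
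\end{proof}

In the last proof, $N_\sigma(P)$ denotes the negative part of the divisorial Zariski decomposition of a pseudo-effective class $P$; see \cite[Chapter III]{Nak04}. It is subadditive, and it is bounded above by every effective divisor in the class $P$. The difference $P-N_\sigma(P)$ lies in the closed movable cone.

\begin{proof}[Proof of Theorem \ref{thm-div}]
Take an equivariant resolution on which the proper transforms of the periodic prime divisors are smooth; there are finitely many of these, by the first paragraph of the proof of Theorem \ref{thm-main} (4). After passing to it and to a power of $g$, we may assume that $X$ is smooth and that the divisors under consideration are smooth and $g$-invariant.

\emph{Step 1: every $g^*$-invariant pseudo-effective class $P$ satisfies $P\equiv N_\sigma(P)$.}
The class $Q\coloneqq P-N_\sigma(P)$ is invariant and lies in the closed movable cone. Adding small ample classes, we see that $Q$ is a limit of positive multiples of classes of linear systems that have no fixed part and define birational maps. A general member of such a system is a prime divisor not contained in any given proper closed set. So if $Q\not\equiv0$, then $Q[X]$ is a mobile eigenform of degree $n-1$ with factor $1$. Proposition \ref{prop-generic} (2) would then give $1\in\Sp(g)$.

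It follows that, for such $P$ and any invariant prime divisor $E$,
\begin{equation}\label{eq-neg}
N_\sigma(P+E)=N_\sigma(P)+E.
\end{equation}
Indeed, the left side is at most the right side, and the two are numerically equivalent.

\emph{Step 2: $K_X+D$ is pseudo-effective, and $D$ is not a component of $N_\sigma(K_X+D)$.}
For the first statement we argue as in \cite[Lemma 3.5]{HTZ}. If it fails, then by \cite{BCHM} a $(K_X+D)$-MMP ends with a Mori fibre space $(X',D')\to T$. The divisor $D$ is not contracted, since it is not uniruled. By adjunction, the general fibres of $D'$ over its image are log Fano, so they must be finite. Hence $\dim T=n-1$, the general fibre of $X'\to T$ is $\bP^1$, and $D'$ has degree $1$ on it. Thus $T$ is not uniruled, and $X\dashrightarrow T$ is the maximal rationally connected fibration. It is preserved by $g$, so the product formula gives $1\in\Sp(g)$, a contradiction.

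Each component of $N_\sigma(K_X+D)$ is a component of the stable base locus of $K_X+D+\epsilon H$ for small rational $\epsilon>0$. This divisor is big, and it is $\bQ$-linearly equivalent to $K_X+\Delta$ for a klt pair $(X,\Delta)$. The components of such a base locus are uniruled \cite[Theorem A]{BBP13}, which proves the second statement.

\emph{Step 3: conclusion.}
If $K_X$ were pseudo-effective, then \eqref{eq-neg} with $P=K_X$ and $E=D$ would contradict Step 2. So $X$ is uniruled by \cite{BDPP}. If $D_1\ne D$ were another non-uniruled periodic prime divisor, then $K_X+D_1$ would be pseudo-effective by Step 2. By \eqref{eq-neg},
$$D\le N_\sigma(K_X+D_1+D)\le N_\sigma(K_X+D)+D_1,$$
which again contradicts Step 2.

By Step 1, $K_X+D$ has numerical dimension zero. By Gongyo \cite{Gon11}, a $(K_X+D)$-MMP with scaling then ends with a dlt pair $(Y,D_Y)$ such that $K_Y+D_Y\sim_\bQ0$. The pair $(X,D)$ is canonical, $D$ is not contracted, and discrepancies do not decrease. So $(Y,D_Y)$ is canonical. The divisor $D_Y$ is normal, and $K_{D_Y}+\operatorname{Diff}_{D_Y}(0)\sim_\bQ0$ by adjunction. As $D_Y$ is not uniruled, \cite[Lemma 3.6]{HTZ} shows that the different vanishes and that $D_Y$ has canonical singularities.
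\end{proof}

\end{document}
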